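\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\begin{document}

\title{QUADRATIC INVARIANTS AT FIXED ENERGY FOR\\ DOUBLY PERIODIC SYSTEMS WITH VECTOR POTENTIALS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study two-dimensional Hamiltonian systems with scalar and vector potentials that have a second invariant, quadratic in the momenta, at one value of the energy. We give the general solution near a generic point in terms of four arbitrary functions of one variable, and use it to classify the smooth doubly periodic systems at energies above the maximum of the potential. Either there is a linear invariant, or the system is encoded by two pairs of equimeasurable periodic curves. Among all such quadruples of curves, those which occur form an open set containing the data of every separable potential. We deduce that quadratic invariants at two energies force integrability at all energies.
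\end{abstract}

\section{Introduction}

The search for invariants that are polynomial in the momenta is one of the oldest methods for finding integrable systems \cite{hiet}. An invariant is called \emph{strong} if it is conserved at every energy, and \emph{weak} if it is only required to be conserved at a given one \cite{birk,hall}. Without a vector potential, a weak quadratic invariant amounts to Liouville's separation of variables, and the doubly periodic case is well understood \cite{kol,bn}. With a vector potential the equations become nonlinear and the variables do not separate in general.

Most of what is known concerns strong invariants. The Cartesian and polar cases were solved by Dorizzi et al.\ \cite{dgrw} and by McSween and Winternitz \cite{msw}. Pucacco and Rosquist \cite{pr} put weak and strong invariants in one setting, obtained a formal solution of the strong quadratic problem, and found examples in parabolic and elliptical coordinates; see also \cite{ff,yehia,em}. They reduced the weak quadratic problem to a nonlinear equation, which they left unsolved.

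Bialy and Mironov \cite{bm} showed that the weak problem is a semi-Hamiltonian system, whose Riemann invariants are the critical values of the invariant on the circle of velocities, and asked for its periodic solutions. Particular local solutions were found by the hodograph method in \cite{aps}. Agapov, Bialy and Mironov \cite{abm} used the Cauchy--Kowalevskaya theorem to deform an analytic Liouville metric on the torus into a one-parameter family of solutions with nonzero field. Obstructions and rigidity results on the torus are given in \cite{bol,tai,av}. To our knowledge, no description of all the periodic solutions has been given.

The purpose of this paper is to give one. We first solve the weak quadratic equations of \cite{pr} near a generic point (Theorem \ref{local}). Our main result is that a smooth doubly periodic solution either has a linear invariant, or is given in the whole plane by the same formula, with four periodic curves as data, subject to two explicit conditions of equimeasurability (Theorem \ref{main}). No analyticity, smallness or hyperbolicity is assumed. These conditions are locally sufficient: any small change of the curves that respects them produces another periodic solution (Theorem \ref{open}). In particular, every smooth separable periodic potential has weakly integrable magnetic deformations depending on arbitrary functions. Finally, weak integrability at two energies implies strong integrability (Theorem \ref{two}).

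Several tools are borrowed. The local formula is a generalized hodograph formula in the sense of Tsarev \cite{ts}, and its construction by Cauchy integrals follows Krichever's approach to the Whitham equations \cite{kr}. Conservation laws attached to the level surfaces of the invariant appear in \cite{bm}. The maximum principle for complex Riemann invariants was used for geodesic flows in \cite{bm2}.

Sections 2 and 3 set up the equations. Section 4 contains the local solution and section 5 the classification. In section 6 we construct periodic solutions and treat the case of two energies, and section 7 lists what remains open.

\section{Hamiltonians with scalar and vector potentials}

We consider
\[
\mathcal H=\tfrac12(p_x+A_1)^2+\tfrac12(p_y+A_2)^2+W,\qquad \Omega=\tfrac12(\partial_yA_1-\partial_xA_2),
\]
with $C^\infty$ coefficients. With $z=x+iy$, the equation of motion is $\ddot z+2i\Omega\dot z=-2W_{\bar z}$. We fix a value $C$ of the energy and work where $G=C-W>0$. Writing $\dot z=\rho e^{i\ph}$ with $\rho=\sqrt{2G}$, the motion on the energy surface is generated by
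\[
V=\rho\cos\ph\,\partial_x+\rho\sin\ph\,\partial_y+(\rho_y\cos\ph-\rho_x\sin\ph-2\Omega)\,\partial_\ph .
\]
Up to a change of time, this is a magnetic geodesic flow of the metric $\rho^2|dz|^2$. Since every metric on the two-torus is conformally flat, Theorems \ref{local}--\ref{open} apply to arbitrary Riemannian tori.

Let $d$ denote the differential at constant $\ph$. Given a function $I(x,y,\ph)$, the differential at constant $I$ is
\[
\nabla f=df-f_\ph\,\frac{dI}{I_\ph}.
\]
It extends to forms and satisfies $\nabla^2=0$. For $\theta=\rho(\cos\ph\,dx+\sin\ph\,dy)$ one finds
\be\label{closed}
\nabla\theta=d\theta-\frac{dI\wedge\theta_\ph}{I_\ph}=-\Big(2\Omega+\frac{VI}{I_\ph}\Big)\,dx\wedge dy .
\ee
Thus $I$ is conserved if and only if $\nabla(\theta-A)=0$, where $A=A_1dx+A_2dy$. Conversely, if $\rho$ and $I$ are such that $\nabla\theta$ does not depend on $\ph$, then (\ref{closed}) defines a field $\Omega$ for which $I$ is conserved.

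\section{Polynomial invariants}

\subsection{The linear and quadratic equations}

A \emph{linear invariant} is a conserved function $S\dot{\bar z}+\bar S\dot z+K$, with $K$ real and $S\not\equiv0$. The harmonics of $VI=0$ give $S_{\bar z}=0$, $K_{\bar z}+2i\Omega S=0$ and $\Re(GS)_z=0$. If $S$ is constant, a rotation makes it real. Then $G$, $K$ and $\Omega$ are independent of $x$, and the invariant is strong.

A \emph{quadratic invariant} is a conserved function
\[
I=S\dot{\bar z}^2+\bar S\dot z^2+R\dot{\bar z}+\bar R\dot z+K,\qquad S\not\equiv0 .
\]
Up to normalization, the equations are those of \cite{pr}:
\be\label{sys}
S_{\bar z}=0,\qquad R_{\bar z}+4i\Omega S=0,\qquad K_{\bar z}+4SG_z+2S'G+2i\Omega R=0,\qquad \Re(GR)_z=0 .
\ee
Where $S\ne0$ we pass to $w=X+iY$, with $dw=dz/\sqrt S$. We replace $G$, $\Omega$, $R$ by $|S|G$, $|S|\Omega$, $R/\sqrt S$, and measure $\ph$ in the $w$-plane. This preserves $\theta$ and the two-form of the field, hence the conservation condition. Keeping the same letters, we have $S=1$ and
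\be\label{normal}
I=2\rho^2(\cos2\ph+4b\cos\ph+4c\sin\ph)+K,\qquad R=4\rho(b+ic),\qquad \Omega=\tfrac i4R_{\bar w}.
\ee
So a system is a map from the $w$-plane into the four-dimensional space of trigonometric polynomials (\ref{normal}). The normal form is preserved by a rotation through $\pi/2$ combined with $I\to-I$. We call this \emph{the exchange}.

We let $\ph$ range over the cylinder $\mathbb C/2\pi\mathbb Z$, which becomes a sphere when its two ends $e^{i\ph}=0,\infty$ are added. At the ends
\be\label{ends}
\frac{dI}{I_\ph}=\pm\frac{d\rho}{i\rho}+O(e^{-|\Im\ph|}),\qquad\text{so that}\qquad \nabla(\rho\cos\ph),\ \nabla(\rho\sin\ph)=O(1).
\ee

\subsection{Critical values}

We have $I_\ph=-8\rho^2(\sin\ph\cos\ph+b\sin\ph-c\cos\ph)$. Its four zeros $\ph_j$ are the \emph{critical points}, and $r_j=I(\ph_j)$ are the \emph{critical values}. Let $\cA$ be the set of polynomials (\ref{normal}) with $|b|^{2/3}+|c|^{2/3}<1$. We shall use four elementary properties.

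\begin{enumerate}
\item[(P1)] A multiple real critical point occurs exactly when $(b,c)=(-\cos^3\ph,\sin^3\ph)$. It is triple if $\sin\ph\cos\ph=0$, and double otherwise. In $\cA$ the critical points are real and simple. Outside $\bar\cA$ they are simple, two being real and two conjugate. On $\bar\cA$ we label them continuously by $\ph_1\le\dots\le\ph_4\le\ph_1+2\pi$ and $\sum\ph_j=3\pi$. In $\cA$ the odd labels are maxima and the even ones minima.

\item[(P2)] A critical point with $\sin\ph\cos\ph=0$ requires $bc=0$. On $\bar\cA$, a nondegenerate maximum has $\cos\ph\ne0$ and a nondegenerate minimum has $\sin\ph\ne0$. This is read off from $I_{\ph\ph}=-8\rho^2(\cos2\ph+b\cos\ph+c\sin\ph)$.

\item[(P3)] For $c=0$ and $b=0$ respectively,
\[
I=k+4\rho^2(\cos\ph+b)^2,\qquad I=k-4\rho^2(\sin\ph-c)^2,
\]
with $k$ independent of $\ph$. Conversely, if $k$ is real and all zeros of $I-k$ have even order, then $I$ has one of these forms. Hence on $\bar\cA$ the equality $r_2=r_4$ gives the first form, and $r_1=r_3$ the second. Outside $\bar\cA$, the non-real critical points have a real critical value if and only if $bc=0$. If an invariant has one of these forms on an open set, with $k$ constant, then the square root is a linear invariant there.

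\item[(P4)] Where the $\ph_j$ are distinct, the $r_j$ are local coordinates (cf.\ \cite{bm}). Indeed, a variation of $I$ that vanishes at all $\ph_j$ is a multiple of $I_\ph$, and it contains no $\sin2\ph$, so it is zero. Moreover, $(r_j)$ maps $\cA$ diffeomorphically onto the convex set $\min(r_1,r_3)>\max(r_2,r_4)$, because this map is also proper: $\max I-\min I$ is comparable to $\rho^2$, and on $\partial\cA$ a maximum and a minimum merge.
\end{enumerate}

For an invariant, $VI=0$ at a simple critical point reads
\be\label{riem}
\cos\ph_j\,\partial_Xr_j+\sin\ph_j\,\partial_Yr_j=0 .
\ee

\section{The general solution at fixed energy}

\subsection{Contour integrals}\label{contours}

Suppose that the $\ph_j$ are distinct. Put $\ep_j=-1$ at a real maximum and $\ep_j=1$ otherwise, and let
\[
\kappa_j=\sqrt{\ep_j(I-r_j)} .
\]
We take $\partial_\ph\kappa_j>0$ at a real $\ph_j$, and conjugate branches at conjugate points. Choose a closed disc $B_j$ with $r_j$ in its interior, and let $D_j$ be the component of $I^{-1}(B_j)$ that contains $\ph_j$. We require the $D_j$ to be disjoint. Then $\kappa_j$ maps $D_j$ conformally onto a Jordan domain. We write $\gamma_j=\partial D_j$. The discs stay fixed while $I$ varies, and we need two situations.

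\begin{enumerate}
\item[(a)] $I$ is close to a given polynomial $I_0$, and the $B_j$ are small discs about its critical values.
\item[(b)] $I\in\cA$, and $B_1=B_3=B_+$, $B_2=B_4=B_-$ are two disjoint discs with real centres.
\end{enumerate}

For $e$ in the interior of $B_j$, define
\[
q_j(\ph,e)=\sqrt{\ep_j(I-e)}=\kappa_j\sqrt{1+\ep_j(r_j-e)/\kappa_j^2}.
\]
As a function of $\kappa_j$, it is odd, holomorphic on and outside the image of $\gamma_j$, and equal to $\kappa_j+O(1/\kappa_j)$ at infinity.

In situation (b), the triples $(I,B_+,B_-)$ form a connected set by (P4), and no critical value crosses $\partial B_\pm$ as they vary. Topological properties and signs can therefore be read off from the case $b=c=0$, where $\kappa_1=-\kappa_3=2\rho\sin\ph$ and $\kappa_4=-\kappa_2=2\rho\cos\ph$. It follows that the $D_j$ are indeed disjoint. It also follows that $Q_+(\ph,e)=\sqrt{e-I}$, for $e$ inside $B_+$, has a branch outside $D_1\cup D_3$ with
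\be\label{Q}
Q_+=q_1\ \text{on }\gamma_1,\qquad Q_+=-q_3\ \text{on }\gamma_3,\qquad Q_+=2\rho\sin\ph+O(1)\ \text{at both ends}.
\ee
Likewise, $Q_-=\sqrt{I-e}$ equals $q_4$ on $\gamma_4$, $-q_2$ on $\gamma_2$, and $2\rho\cos\ph+O(1)$ at the ends.

For $f$ holomorphic near $\gamma_j$, and with the index $j$ understood, put
\[
[f]_n=\frac1{2\pi i}\oint_{\gamma_j}f\,\kappa_j^{-n-1}\,\partial_\ph\kappa_j\,d\ph .
\]
The function $f$ extends holomorphically to $D_j$ if and only if $[f]_n=0$ for all $n<0$, and the $[f]_n$ are then its Taylor coefficients in $\kappa_j$. In the variable $E=I$, this is the integral of $\frac12\ep_jf\kappa_j^{-n-2}dE$ over the fixed circle $\partial B_j$, taken twice. Since $\nabla\kappa_j=-\ep_jdr_j/2\kappa_j$, we obtain
\be\label{rule}
d[f]_n=[\nabla f]_n+\tfrac12\ep_j(n+2)\,[f]_{n+2}\,dr_j .
\ee
Note also that $[\theta]_1$ is a nonzero multiple of $\cos\ph_j\,dY-\sin\ph_j\,dX$.

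\subsection{From curves to systems}\label{suff}

The data are four curves $s\mapsto(t_j(s),e_j(s))$, with $t_j(0)=0$ and $e_j$ inside $B_j$. For real $\ph_j$ the curve is real and smooth. For a conjugate pair we take $t_j(s)=s$ complex, and the two functions $e_j$ holomorphic and mutually conjugate. The two parameters $s_j$ are then conjugate, so that $\mathbf s=(s_1,\dots,s_4)$ always has four real components.

Given $\mathbf s$, let $I$ be the polynomial with critical values $r_j=e_j(s_j)$, as provided by (P4). Put
\[
\Psi_j=\int_0^{s_j}q_j(\ph,e_j(s))\,dt_j(s),\qquad \ell=\rho(X\cos\ph+Y\sin\ph).
\]
The expression
\[
\ell-\sum_j\frac1{2\pi i}\oint_{\gamma_j}\Psi_j(\psi)\,\tfrac12\cot\frac{\psi-\ph}2\,d\psi
\]
defines a holomorphic function $\sigma$ outside the $D_j$, and holomorphic functions $\sigma_j$ inside them. They satisfy
\be\label{jump}
\sigma=\sigma_j+\Psi_j\ \text{ on }\gamma_j,\qquad \sigma-\ell\ \text{ bounded at the ends}.
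\ee
By Liouville's theorem, (\ref{jump}) determines them up to a common term independent of $\ph$. We impose the four equations $[\sigma_i]_1=0$, that is, $\partial_\ph\sigma_i(\ph_i)=0$. Explicitly, they are
\be\label{hodo}
\rho\,(Y\cos\ph_i-X\sin\ph_i)=\sum_{j=1}^4\int_0^{s_j}N_{ij}\big(I,e_j(s)\big)\,dt_j(s),\qquad i=1,\dots,4,
\ee
where the kernels are the complete elliptic integrals
\[
N_{ij}(I,e)=\frac1{2\pi i}\oint_{\gamma_j}\frac{\sqrt{\ep_j(I(\psi)-e)}}{4\sin^2\frac12(\psi-\ph_i)}\,d\psi .
\]
The equations are real for real $\ph_i$ and conjugate for a conjugate pair.

For the moment regard $w$ and $\mathbf s$ as independent, and let $d$ and $\nabla$ refer to both. Since $q_j$ depends only on $I$ and $e$, we have $\nabla\Psi_j=\kappa_j\,dt_j$. At a point where (\ref{hodo}) holds, $\nabla\sigma_j$ has no pole at $\ph_j$. Therefore $\nabla\sigma=\nabla\sigma_j+\kappa_jdt_j$ extends holomorphically to the whole cylinder. By (\ref{ends}), $\nabla\sigma-\theta$ is bounded, so
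\be\label{HJ}
\nabla\sigma=\theta-A
\ee
with $A$ independent of $\ph$. Applying (\ref{rule}) to $\sigma_j$ with $n=1$, we get at such a point
\be\label{jac}
d[\sigma_j]_1=[\theta]_1-J_j\,ds_j,\qquad J_j=t_j'-\tfrac32\ep_j[\sigma_j]_3\,e_j' .
\ee

Now let $\mathbf s(w)$ be a smooth solution of (\ref{hodo}). Then (\ref{HJ}) gives $\nabla\theta=dA$. By section 2, $I$ is a quadratic invariant of the system with $G=\rho^2/2$ and $\Omega=\frac i4R_{\bar w}$. Furthermore, (\ref{jac}) gives $J_jds_j=[\theta]_1\ne0$. Hence \emph{the Jacobian of the equations with respect to $\mathbf s$ is invertible along every smooth solution}.

\subsection{From systems to curves}\label{nec}

Conversely, let $I$ be an invariant on a disc about $w=0$, or on the whole plane, for which fixed discs $B_j$ can be chosen as in section \ref{contours}. A root of $I=E$ that lies outside the $D_j$ is simple and cannot cross the $\gamma_j$ as $w$ varies. It is therefore a smooth function of $w$ on the whole domain, and on it the form $\theta-A$ is closed. Let $\sigma$ be the primitive that vanishes at $w=0$. Then $\sigma$ is holomorphic in $\ph$ on and outside the $\gamma_j$, and satisfies (\ref{HJ}). By (\ref{ends}), $\sigma-\ell$ is bounded at the ends.

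Define $t_j=[\sigma]_1$ on $\gamma_j$. Formula (\ref{rule}), with $n=-1$ and $n=1$, gives
\be\label{dt}
d[\sigma]_{-1}=\tfrac12\ep_jt_j\,dr_j,\qquad dt_j=[\theta]_1+\tfrac32\ep_j[\sigma]_3\,dr_j .
\ee
The first relation implies $dt_j\wedge dr_j=0$. The second gives $dt_j=[\theta]_1$ at $w=0$. For real $\ph_j$, it follows that $r_j=e_j(t_j)$ near the origin, with $e_j$ smooth. For non-real $\ph_j$, the function $t_j$ is a complex local coordinate, and $dt_j\wedge dr_j=0$ is the Cauchy--Riemann equation for $r_j=e_j(t_j)$.

Suppose, more generally, that $t_j$ and $r_j$ are functions of some $s_j(w)$ with $s_j(0)=0$, and form $\Psi_j$ from the resulting curve. Put $f=\sigma-\Psi_j$. Then $f=0$ at $w=0$, and $[f]_1=0$ because $[\Psi_j]_1=t_j$. The form $\nabla f=\theta-A-\kappa_jdt_j$ is holomorphic in $D_j$, so
\[
d[f]_n=\tfrac12\ep_j(n+2)[f]_{n+2}\,dr_j\qquad(n<0).
\]
The right side vanishes for $n=-1$ and $n=-2$. By induction, $[f]_n=0$ for all $n<0$. Thus $f$ extends to $D_j$, the conditions (\ref{jump}) hold, and $[f]_1=0$ is equation (\ref{hodo}).

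If we start from curves and a solution of (\ref{hodo}) with $\mathbf s(0)=0$, the function $\sigma$ of section \ref{suff} satisfies (\ref{HJ}) and vanishes at $w=0$. So it agrees with the present one up to a function of $w$, and $[\sigma]_1=t_j(s_j)$. The curves are therefore recovered from the system. Finally, if $t_j(s)=s$, then $J_j=1$ at $w=0$, $\mathbf s=0$, and the implicit function theorem applies. We have proved the following.

\begin{theorem}\label{local}
Let $I_0$ be a polynomial (\ref{normal}) with distinct critical points. Let $e_1,\dots,e_4$ be germs of functions with $e_j(0)=r_j(I_0)$, real and smooth for real critical points, holomorphic and mutually conjugate for a conjugate pair. Then equations (\ref{hodo}), with $t_j(s)=s$, have a unique local solution with $\mathbf s(0)=0$, and it defines a system with a quadratic invariant. Every smooth solution of (\ref{sys}), near a point where $S\ne0$ and the critical points are distinct, is obtained in this way from exactly one set of data, once the coordinate $w$, the labels and the branches are fixed.
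\end{theorem}

\section{Doubly periodic systems}

We now assume that $W$, $\Omega$ and the coefficients of the quadratic invariant $I$ are periodic with respect to a lattice $\Lambda$, and that $C>\max W$. Linear invariants are also understood to be periodic. The entire function $S$ is a nonzero constant, so (\ref{normal}) holds in the whole plane. We regard $I$ as a function on the three-torus with coordinates $(X,Y,\ph)$.

\subsection{Multiple critical points}

\begin{lemma}\label{mult}
Suppose that all critical points are real for $w$ near $w_0$, and that $\ph_0$ is a zero of $I_\ph(w_0,\cdot)$ of multiplicity $m\ge2$. Then $I-I(w_0,\ph_0)$ vanishes at $(w_0,\ph_0)$ to order exactly $m+1$, as a function of three variables.
\end{lemma}

\begin{proof}
Let $u=\ph-\ph_0$, and let $x_1,x_2$ be Cartesian coordinates centred at $w_0$, along and across the direction $\ph_0$. Write $O_k$ for terms of order at least $k$ in $(x_1,x_2,u)$.

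We begin with the usual argument for real-rooted polynomials. The mean of the $m$ nearby zeros of $I_u$ is smooth in $w$. The sum of their squared deviations from the mean is smooth, nonnegative and zero at $w_0$. So these zeros are $O(|w-w_0|)$, and $I_u=O_m$. The leading form $f(x_1,x_2,u)$ of $I_u$ has degree $m$ in $u$. Being a limit of rescalings of $I_u$, it has only real zeros in $u$ for real $x_1,x_2$.

Write $V/\rho=\cos u\,\partial_1+\sin u\,\partial_2+\nu\,\partial_u$. The equation $VI=0$ and its $u$-derivative are
\[
\cos u\,\partial_1I+\sin u\,\partial_2I=O_m,\qquad
-\sin u\,\partial_1I+\cos u\,\partial_2I=-(\partial_1+\nu_0\partial_u)f+O_m,
\]
where $\nu_0=\nu(w_0,\ph_0)$. Hence $\partial_2I=O_{m-1}$ and $\partial_1I=O_m$. Since $\partial_1I$ and $I_u$ are both $O_m$, the term of degree $m-1$ in $\partial_2I$ has the form $\beta x_2^{m-1}$. Then $(\partial_1+\nu_0\partial_u)f=-\beta x_2^{m-1}$, which gives
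\[
f(x_1,1,u+\nu_0x_1)=f(0,1,u)-\beta x_1 .
\]
As $m\ge2$, this can be real-rooted for all real $x_1$ only if $\beta=0$. So all first derivatives of $I$ are $O_m$, while $\partial_u^{m+1}I\ne0$.
\end{proof}

Such a point is in particular a critical point of $I$ on the three-torus. The flow preserves the order of vanishing. Hence, if all critical points are real everywhere, \emph{the trajectory through a multiple critical point consists of critical points of the same multiplicity}.

\subsection{Closed caustics}

By a \emph{closed caustic} we mean a component $\Gamma$ of $\{I=E_0,\ I_\ph=0\}$ in the three-torus on which $I_{\ph\ph}\ne0$ and $dI\ne0$. It is a circle. By (\ref{riem}), its projection is an immersed curve tangent to $(\cos\ph,\sin\ph)$. Let $\omega\in\Lambda$ be the displacement of its lift to the plane. For $E$ near $E_0$ in the upper half-plane, let $\ph^\pm(w,E)$ be the two roots of $I=E$ near $\Gamma$, and put
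\[
\Delta(E)=\oint_\Gamma\big(\theta(\ph^+)-\theta(\ph^-)\big).
\]

\begin{lemma}\label{caustic}
$\Delta$ vanishes identically. If at most one point of the open upper half-plane is a critical value of $I(w,\cdot)$ for some $w$, then $\omega$ is real or purely imaginary, and $\oint_\Gamma\Im(R\,dw)=0$.
\end{lemma}

\begin{proof}
Near $\Gamma$ the nondegenerate critical points form an annulus, foliated by the closed level curves of the critical value $r$. On this annulus the integrand is $\sqrt{E-r}$ times a form holomorphic in $E$ in a fixed disc about $E_0$. By (\ref{closed}) the integrand is closed, so we may also integrate over a nearby level $r=E_1\ne E_0$. This gives
\[
\Delta^2=(E-E_0)h_0^2=(E-E_1)h_1^2,
\]
with $h_0,h_1$ holomorphic in the disc. Comparing the parity of the orders at $E_0$, we find $\Delta\equiv0$.

Continue this identity to infinity in the upper half-plane, avoiding the exceptional value. The imaginary parts of $\ph^\pm$ have opposite signs, and they keep them because $E$ is not real. So the two roots tend to different ends. With $\lambda^2=E$ and $\lambda'=\pm\lambda$, the corresponding forms $\theta$ are
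\[
\tfrac12\big(\lambda-\tfrac12\bar R\big)d\bar w+O(\lambda^{-1}),\qquad
\tfrac12\big(\lambda'-\tfrac12R\big)dw+O(\lambda^{-1}).
\]
Equality of their integrals gives $\bar\omega=\pm\omega$ and $\oint\Im(R\,dw)=0$.
\end{proof}

\subsection{Reduction to four distinct real critical points}\label{reduction}

In this subsection and the next we assume that \emph{there is no linear invariant}. We first show that $I(w,\cdot)\in\cA$ for all $w$.

\medskip\noindent\emph{Step 1: the critical values are not all constant.}
Suppose they are. On the dense open set where the multiplicities are locally constant, $dI$ vanishes at each critical point at least to the same order as $I_\ph$. So $dI/I_\ph$ is holomorphic on the cylinder. By (\ref{ends}) it has opposite limits at the two ends, and hence it is zero. Then $\rho$ is constant and $\Omega=0$, and the components of the velocity are linear invariants.

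\medskip\noindent\emph{Step 2: there are no non-real critical points.}
Let $U$ be the open subset of the two-torus where $I\notin\bar\cA$, and suppose that it is not empty. On $U$, let $r_*$ be the value at the critical point with $\Im\ph>0$. By Theorem \ref{local}, $r_*$ is locally a holomorphic function of a complex coordinate. On each component of $U$ it is therefore either constant or an open map.

Suppose first that $U$ is the whole torus. Then $r_*$ is constant. If it is real, (P3) gives a linear invariant. If it is not real, then $bc\ne0$, so $\sin\ph\cos\ph\ne0$ at both real critical points. By Step 1, one of the real critical values is nonconstant, and Sard's theorem gives a closed caustic. Along it $X$ and $Y$ are both strictly monotone, which contradicts Lemma \ref{caustic}.

Suppose next that $U$ is not the whole torus. Then $\Im r_*\to0$ at $\partial U$. An open map cannot attain a maximum of $|\Im r_*|$, so $r_*$ is a real constant on each component. By (P3) and the exchange, we may assume that $c=0$ on some component. There (P3) gives a linear invariant with $S=1$, so $\rho$ and $b$ are locally independent of $X$. This component is therefore a union of complete horizontal lines. A component with $b=0$ would be a union of vertical lines and would meet it. Hence $c=0$ throughout $U$. Over $\partial U$ we have $(b,c)=(\pm1,0)$, and there is no nondegenerate minimum.

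Extend $r_2$ and $r_4$ continuously by setting both equal to $r_*$ on $U$. Every multiple critical point is a critical point of $I$ on the three-torus. Over the interior of the complement of $U$ this is Lemma \ref{mult}, and over $\partial U$ it follows from $dr_*=0$ by continuity. If $r_2$ or $r_4$ were nonconstant, it would take a regular value of $I$ different from the countably many values of $r_*$. This would give a closed caustic made of nondegenerate minima, starting outside $\bar U$. It cannot reach $\partial U$, so $\sin\ph\ne0$ along it by (P2). But then its lift crosses every horizontal line, including those in $U$, a contradiction. Thus $r_2=r_4$ is constant, and (P3) gives a linear invariant. We conclude that $U$ is empty.

Lemmas \ref{mult} and \ref{caustic}, together with (P2) and Sard's theorem, now yield the following.

\begin{quote}
$(*)$ If $r_j$ is nonconstant, then almost every value in its range is taken along a closed caustic with label $j$. For odd $j$ the displacement is real, and the lift is the graph of a periodic function $Y(X)$. For even $j$ the displacement is imaginary, and the lift is the graph of a periodic function $X(Y)$.
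\end{quote}

\noindent\emph{Step 3: there are no multiple critical points.}
Suppose there is a triple point. Along its trajectory $\ph$ remains a multiple of $\pi/2$. Up to the exchange, the trajectory is a horizontal line on which $r_2=r_4=E_0$. This line meets every periodic graph $X(Y)$. By $(*)$ we get $r_2\equiv r_4\equiv E_0$, and (P3) gives a linear invariant.

So there are no triple points, and the double points form a compact set on which $\sin\ph\cos\ph\ne0$. Along the trajectory through a double point, both $X$ and $Y$ run over the whole real line, and $r_j=r_{j+1}=E_0$ for a fixed $j$ (modulo 4). This trajectory meets all the graphs in $(*)$, so $r_j\equiv r_{j+1}\equiv E_0$. Since $I$ is monotone between adjacent critical points, these two points coincide for every $w$. Then $bc\ne0$ everywhere, and the other two critical points are simple and have $\sin\ph\cos\ph\ne0$. By Lemma \ref{caustic} they carry no closed caustic, so their values are constant too. This contradicts Step 1.

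\medskip\noindent\emph{Step 4: the ranges are separated.}
We now know that $I\in\cA$ everywhere. The direction $\ph_j$ defines a foliation of the plane, and $r_j$ is constant on its leaves by (\ref{riem}). By (P2) and periodicity, the leaves are entire graphs $Y(X)$ for odd $j$, and entire graphs $X(Y)$ for even $j$. We claim that
\[
\min r_j>\max r_k\qquad(j\text{ odd},\ k\text{ even}).
\]
This is clear if one of the two functions is constant. Otherwise, the periodic leaves given by $(*)$ and their translates confine each $j$-leaf to a horizontal strip and each $k$-leaf to a vertical strip. So every $j$-leaf meets every $k$-leaf, and $r_j>r_k$ at the point of intersection. This proves the claim.

We are therefore in situation (b) on the whole plane, and section \ref{nec} applies. Let $s_1(w)$ and $-s_3(w)$ be the ordinates at which the first and third leaves through $w$ meet the axis $X=0$. Let $s_4(w)$ and $-s_2(w)$ be the abscissae at which the fourth and second leaves meet the axis $Y=0$. With these signs, $[\theta]_1$ is a positive multiple of $ds_j$. By (\ref{riem}) and (\ref{dt}), $t_j$ and $r_j$ are functions of $s_j$. We obtain four curves $(t_j(s),e_j(s))$, $s\in\mathbb R$, for which (\ref{hodo}) holds in the whole plane. By (\ref{dt}),
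\be\label{pos}
t_j'>0\quad\text{wherever}\quad e_j'=0 .
\ee

\subsection{The conditions imposed by periodicity}\label{balance}

By Step 1 and the exchange, we may assume that $r_k$ is nonconstant for some even $k$. Let $\omega=iL\in\Lambda$, $L>0$, be the displacement of a closed caustic with label $k$. Fix $w$ and put
\[
\Pi(\ph)=\sigma(w+\omega,\ph)-\sigma(w,\ph).
\]
Continuation from $w$ to $w+\omega$ returns each root of $I=E$ outside the $D_j$ to itself. This is clear near the ends, where the roots are distinguished by their asymptotics, and it follows elsewhere by analyticity. So $\Pi$ is the integral of $\theta-A$ from $w$ to $w+\omega$ along the root. The difference of its values at the two points of $\gamma_k$ over $E$ is $\Delta(E)$. By Lemma \ref{caustic}, $\Pi$ is even in $\kappa_k$.

Let $\Sigma$ be the sphere with the interiors of $D_1$ and $D_3$ removed. The function $Q=Q_+(\cdot,e)$ maps $\Sigma$ with degree two onto the complement of a Jordan domain. Its covering involution preserves $I$, and acts on each of $D_2$ and $D_4$ as $\kappa\to-\kappa$. The function $\Pi$ is invariant under this involution near $\gamma_k$, and hence everywhere. So it is even on both $\gamma_2$ and $\gamma_4$. Since the $\Psi_j$ are odd, (\ref{jump}) shows that the even part of $\Pi$ extends holomorphically to $D_2$ and $D_4$. Thus $\Pi=F(Q)$, with $F$ holomorphic on the finite part of the image of $\Sigma$. At the ends $\Pi=L\rho\sin\ph+O(1)$, so (\ref{Q}) gives
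\[
F(Q)=\tfrac12LQ+O(1).
\]

The increment of $t_j$ under the translation $\omega$ is $[\Pi]_1$. It vanishes for even $j$. For $j=1$ we take $e=r_1$, so that $Q=\kappa_1$ on $\gamma_1$, and the residue at infinity gives $L/2$. For $j=3$ we take $e=r_3$, so that $Q=-\kappa_3$, and get $-L/2$. The translation changes $s_1$ by $L$ and $s_3$ by $-L$. Therefore
\[
e_j(s+L)=e_j(s),\qquad t_j(s+L)=t_j(s)+\tfrac12L\qquad(j=1,3).
\]

By (\ref{Q}), the increments of $\Psi_1$ and $\Psi_3$ are
\[
P_j=\int_0^LQ_+(\ph,e_j(s))\,dt_j(s)\qquad(j=1,3).
\]
As a function of $\kappa_j$, the difference $\Pi-P_j$ extends holomorphically inside $\gamma_j$ by (\ref{jump}). It is also holomorphic outside and bounded at infinity, so it is constant. Hence $P_1-P_3$ is constant. We expand $\sqrt{e-I}$ in the powers $(-I)^{1/2-n}$, none of whose binomial coefficients vanish, and find $\int_0^Le_1^n\,dt_1=\int_0^Le_3^n\,dt_3$ for all $n\ge0$. By polynomial approximation,
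\be\label{equi}
\int_0^Lh(e_1)\,dt_1=\int_0^Lh(e_3)\,dt_3\qquad\text{for every continuous }h .
\ee

By (\ref{pos}), $\int h(e_j)\,dt_j>0$ when $h\ge0$ is a narrow bump centred at the maximum or at the minimum of $e_j$. So (\ref{equi}) implies that $e_1$ and $e_3$ have the same range. If they were constant, (P3) would give a linear invariant. Hence both are nonconstant. After the exchange, the same argument applies to the curves $2$ and $4$, with a real period $L'\in\Lambda$.

We also need that $s_2$ and $s_4$ are unchanged by the translation $\omega$. For even $j$, this translation acts on $s_j$ by an increasing map of $\mathbb R$ that preserves $t_j$ and $e_j$. By $(*)$ the map has a periodic point, which must be a fixed point. Its set of fixed points is closed. It is also open, because by (\ref{pos}) the curve is immersed. So the map is the identity. In the same way, $s_1$ and $s_3$ are unchanged by the translation $L'$.

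\subsection{The classification}

We rescale the parameters to have period one. A \emph{periodic curve} is a smooth plane curve $(t(s),e(s))$ that satisfies (\ref{pos}) and
\[
t(0)=0,\qquad t(s+1)=t(s)+T\quad(T>0),\qquad e(s+1)=e(s).
\]
The graph of a periodic function $e(t)$ is the basic example. Four periodic curves form a \emph{balanced quadruple} if the ranges of $e_1,e_3$ lie strictly above those of $e_2,e_4$, and if for every continuous $h$
\be\label{bal}
\int_0^1h(e_1)\,dt_1=\int_0^1h(e_3)\,dt_3,\qquad \int_0^1h(e_2)\,dt_2=\int_0^1h(e_4)\,dt_4 .
\ee
For graphs, this says that $e_1$ and $e_3$ are equimeasurable, and so are $e_2$ and $e_4$. Taking $h=1$ gives $T_1=T_3=:T_+$ and $T_2=T_4=:T_-$. We call the quadruple \emph{realizable} if (\ref{hodo}) has a smooth solution on the whole plane with
\be\label{shift}
\mathbf s(0)=0,\qquad \mathbf s(w+2iT_+)=\mathbf s(w)+(1,0,-1,0),\qquad \mathbf s(w+2T_-)=\mathbf s(w)+(0,-1,0,1).
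\ee

\begin{theorem}\label{main}
Let $W$ and $\Omega$ be smooth and periodic with respect to a lattice $\Lambda$, and let $C>\max W$. Suppose that there is a $\Lambda$-periodic quadratic invariant $I$ at the energy $C$, written in the form (\ref{normal}). Then exactly one of the following holds.
\begin{enumerate}
\item[(i)] There is a linear invariant. In this case $W$ and $\Omega$ depend on a single Cartesian coordinate.
\item[(ii)] The critical points are everywhere real and distinct, and $I$ is given in the whole plane by (\ref{hodo}), for a realizable balanced quadruple in which all four $e_j$ are nonconstant. The lattice contains the orthogonal vectors $2T_-$ and $2iT_+$.
\end{enumerate}
In case (ii), once the coordinate $w$ is fixed, the system with its invariant and the four curves, up to parametrization, determine each other.
\end{theorem}

\begin{proof}
Sections \ref{reduction} and \ref{balance} show that (ii) holds when (i) fails.

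Suppose both hold. Then $\rho$ and $\Omega$ are constant along some direction $u$, so $\partial_uI$ is conserved and has degree at most one. Its leading coefficient is entire and periodic, hence constant. So $\partial_u^2I$ is conserved and independent of $\ph$, hence constant. Since $I$ is bounded, $\partial_uI=0$. The closed caustics are then straight lines in the direction $u$. By $(*)$, $u$ is both horizontal and vertical, which is absurd.

The curves are recovered from the system as in section \ref{nec}. Conversely, two smooth solutions of (\ref{hodo}) with $\mathbf s(0)=0$ coincide, because the Jacobian is invertible along them and the plane is connected.
\end{proof}

In particular, if $\Lambda$ contains no two nonzero orthogonal vectors, a quadratic invariant at a single energy already forces a linear one.

\section{Solutions with quadratic invariants}

\subsection{Existence of periodic solutions}

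Consider any balanced quadruple. Under the shift $w\to w+2iT_+$, $\mathbf s\to\mathbf s+(1,0,-1,0)$, the polynomial $I$ is unchanged. By (\ref{Q}) and (\ref{bal}), both $\Psi_1$ and $\Psi_3$ increase by the same function
\[
P=\int_0^1Q_+(\ph,e_1)\,dt_1=2T_+\rho\sin\ph+O(1).
\]
Hence $\sigma+P$, $\sigma_1$, $\sigma_2+P$, $\sigma_3$, $\sigma_4+P$ solve the shifted problem (\ref{jump}). In $D_2$ and $D_4$, $P$ is a holomorphic function of $I$, so $[P]_1=0$ there. Thus all four functions $[\sigma_j]_1$ are invariant under the shift. The same holds for the second shift in (\ref{shift}), with $Q_-$ in place of $Q_+$.

Now take a realizable quadruple and perturb it in the $C^1$ norm, keeping it smooth and balanced. Rescale $X$ and $Y$ so that the periods stay fixed. The functions $[\sigma_j]_1$ then change little in $C^1$ on compact sets. By section \ref{suff}, their Jacobian is invertible along the unperturbed solution. The implicit function theorem gives a unique nearby solution over a neighbourhood of a period rectangle, and this solution is smooth. By uniqueness and invariance under the shifts, it extends to the plane and satisfies (\ref{shift}).

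A \emph{Liouville quadruple} consists of graphs with $e_3(t)=e_1(-t)$ and $e_2(t)=e_4(-t)$, where $e_1$ and $e_4$ are periodic and $\min e_1>\max e_4$. It belongs to the separable system
\[
\Omega=b=c=0,\qquad 4\rho^2=e_1(Y/2)-e_4(X/2),\qquad 2K=e_1(Y/2)+e_4(X/2).
\]
Indeed, for this system
\[
\sigma=\int_0^{Y/2}Q_+(\ph,e_1(t))\,dt+\int_0^{X/2}Q_-(\ph,e_4(t))\,dt,
\qquad (t_1,t_2,t_3,t_4)=\tfrac12(Y,-X,-Y,X).
\]
Conversely, suppose that $\Omega\equiv0$ in case (ii). Then the part of $I$ that is odd in the velocity is conserved by itself. There is no linear invariant, so $R=0$. Equations (\ref{sys}) reduce to $\partial_Xr_1=\partial_Yr_4=0$, and the quadruple is a Liouville one. We have proved:

\begin{theorem}\label{open}
Every realizable quadruple defines a smooth system with periods $2T_-$ and $2iT_+$ and a periodic quadratic invariant. The realizable quadruples form a $C^1$-open subset of the balanced ones, and they include all Liouville quadruples. If all four $e_j$ are nonconstant, the system has no linear invariant, and $\Omega\equiv0$ only for Liouville quadruples.
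\end{theorem}

\subsection{Examples}

Start from any smooth separable periodic potential that depends on both variables. In its Liouville quadruple, shear the third and second curves:
\[
t_3\to t_3+h_+(e_3)-h_+(e_3(0)),\qquad t_2\to t_2+h_-(e_2)-h_-(e_2(0)).
\]
Here $h_\pm$ are arbitrary smooth functions, small in $C^1$. Since $\int_0^1h(e)\,dh_\pm(e)=0$, the quadruple stays balanced. We obtain a family of weakly integrable systems without linear invariants, depending on two arbitrary functions. The field $\Omega$ is nonzero as soon as one of the curves has changed.

As a second example, take the graphs $e_j=2+\delta u_j$ for odd $j$ and $e_j=-2+\delta u_j$ for even $j$. Here $(u_1,u_3)$ and $(u_2,u_4)$ are any two pairs of smooth equimeasurable periodic functions. For small $\delta$ the quadruple is close to that of free motion, and so it is realizable. To first order, $r_1-r_3=16b$, $r_2-r_4=16c$ and $r_1+r_3-r_2-r_4=8\rho^2$. The exact solution therefore has the expansion
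\begin{align*}
2G&=1+\tfrac{\delta}{8}\big[u_1(\tfrac Y2)+u_3(-\tfrac Y2)-u_2(-\tfrac X2)-u_4(\tfrac X2)\big]+O(\delta^2),\\
\Omega&=-\tfrac{\delta}{64}\big[u_1'(\tfrac Y2)+u_3'(-\tfrac Y2)-u_2'(-\tfrac X2)-u_4'(\tfrac X2)\big]+O(\delta^2).
\end{align*}

\subsection{Quadratic invariants at two energies}

We return to the Euclidean coordinate $z$. Suppose that there are periodic quadratic invariants at two energies $C_1\ne C_2$, both above $\max W$. We assume no relation between them, and denote their leading coefficients by $S_1$ and $S_2$. A linear invariant at either energy would be strong, so we suppose that there is none.

At each energy, the form $\Im(R\,dw)$ is closed because $\Omega$ is real. By Theorem \ref{main}, $(*)$ and Lemma \ref{caustic}, its periods vanish along two independent lattice vectors. It is therefore the differential of a periodic function, which we write as $-4\xi$. In the coordinate $z$ this means
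\[
R=-8iS\xi_z,\qquad \Omega=2\xi_{z\bar z}.
\]
The second relation shows that $\xi$ is the same at both energies, up to a constant. The last equation in (\ref{sys}) becomes
\be\label{xi}
\Im\big\{S_i\big[(C_i-W)\xi_{zz}-W_z\xi_z\big]\big\}=0,\qquad i=1,2 .
\ee

Suppose that $S_1/S_2$ is not real. Then (\ref{xi}) expresses $\xi_{zz}$ as a linear combination of $\xi_z$ and $\xi_{\bar z}$ with smooth coefficients. Differentiating once, we obtain a closed linear first-order system for $(\xi_z,\xi_{\bar z},\xi_{z\bar z})$. So either $\xi$ is constant, or at every critical point its Hessian is a nonzero multiple of the identity. The second possibility contradicts the Poincar\'e--Hopf theorem on the torus. Hence $\Omega=R=0$. The third equation in (\ref{sys}) then gives $\Im(S_iW_{zz})=0$ for $i=1,2$. So $W$ is constant and there is a linear invariant, contrary to our assumption.

Thus $S_1/S_2$ is real, and after rescaling the two invariants have the same $S$ and the same $R$. For constant $S$, the first three equations in (\ref{sys}) do not contain $C$. The fourth is affine in $C$ and holds for two values, so it holds for all.

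\begin{theorem}\label{two}
Let $W$ and $\Omega$ be smooth and doubly periodic. If there are periodic quadratic invariants at two distinct energies above $\max W$, then the system has a strong linear invariant, or a strong quadratic invariant with constant $S$.
\end{theorem}

The second alternative is the Cartesian class of Dorizzi et al.\ \cite{dgrw}, whose potentials depend on finitely many parameters. The examples above, which contain arbitrary functions, show that one energy is not enough. Related results for a polynomial conserved on several energy levels, on a Riemannian torus without scalar potential, are in \cite{abm,av}.

\section{Concluding remarks}

We have solved the weak quadratic equations of \cite{pr} near a generic point and classified their smooth doubly periodic solutions with $G>0$. In a separable system the two maxima of the invariant on the circle of velocities are equal at every point, and so are the two minima. A vector potential allows them to differ, and periodicity requires the corresponding curves to remain equimeasurable.

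Two questions are not settled here. We have shown that the realizable quadruples form an open set, but we have no closed-form description of its boundary. Also, the method does not cover the zeros of $G$ or of $S$. These would have to be understood in order to treat lower energies, the foci of parabolic and elliptical coordinates, and systems on the sphere.

\end{document}
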